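\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{{\cal L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{On the threshold of Bose-Einstein condensation of pumped
quasiparticles at a finite thermalization rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary state of a three-dimensional ideal gas of pumped and decaying
quasiparticles is studied with the many-body master equation. Quasi-equilibrium
is not assumed and the correlations are not decoupled. For arbitrary smooth,
positive, energy-dependent scattering rates and lifetimes, and at any
temperature, it is proved that in the thermodynamic limit there is no condensate
at weak pumping, while at strong pumping the single lowest state is
macroscopically occupied. The asymptote of the condensate density is obtained.
For a common lifetime and Ohmic or Fr\"ohlich scattering, the condensate density
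is found exactly at all pumping intensities and scattering strengths. In this
case the threshold is shown to be unique and strictly higher than the
quasi-equilibrium one.
\end{abstract}

1. Bose-Einstein condensation (BEC) has been reported for several kinds of
quasiparticles (QP): for exciton polaritons,$^{1}$ for photons in a dye-filled
cavity,$^{2}$ and for magnons in yttrium iron garnet,$^{3}$ in the last two cases
at room temperature. All these QP decay, and their condensate is maintained by a
pump which replaces the losses. The control parameter is therefore the pumping
intensity $I$, and the first thing a theory has to supply is the population of
the lowest state as a function of $I$.

Bugrij and Loktev$^{4}$ obtained such a relation. They assumed that the gas has a
Bose distribution at the lattice temperature $T$ and that the pump adds $I\tau$
QP to the thermal ones, $\tau$ being a common lifetime. Treating the change in
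the population of the excited states as a small correction, they concluded that
the added QP go into the lowest state whenever $k_BT$ greatly exceeds the gap
$\varepsilon_0$. BEC would then occur at arbitrarily high temperatures and with
practically no threshold. In a large sample, however, the correction is
extensive. When it is kept, the same assumptions give a threshold, since the
excited states must first be saturated (see, for example, Ref.~5). Nor can the
Bose distribution itself be exact: it makes every scattering process balance its
inverse, and so carries no current from the pumped states to the condensate.

\medskip
2. Later and parallel treatments have followed two routes. The first, which goes
back to Fr\"ohlich,$^{6}$ keeps the thermalization rate finite but replaces
$\av{n_kn_q}$ by $\av{n_k}\av{n_q}$. Duffield$^{7}$ analyzed the resulting
kinetic equation rigorously for Fr\"ohlich's rates in the continuum limit.
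Vorberg, Ketzmerick, and Eckardt$^{8}$ found from such equations that a finite
system selects its lowest state under strong pumping, and Ikeda and Ueda$^{9}$
recently applied them to a trapped gas. The second route keeps the correlations
but makes thermalization infinitely fast. In this limit Shishkov
{\it et al.}$^{10}$ obtained the whole density matrix, and the condition for
condensation is the equilibrium one. What happens when neither simplification is
made is not obvious. Xu {\it et al.}$^{11}$ found in a three-mode model that the
correlations change the populations appreciably, and left large systems open.

Our aim is to determine the condensate in the thermodynamic limit without either
simplification. For general rates we prove that it is absent at weak pumping and
present at strong pumping, Eqs.~(\ref{weak}) and (\ref{strong}). For a class of
rates which includes the Ohmic bath we find the exact threshold and the exact
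condensate density, Eq.~(\ref{exact}). The master equation is taken as the
definition of the model. We do not consider its derivation, the interaction of
the QP with one another, or the phase of the condensate.

Some of the ideas come from population genetics, whose connection with bosonic
master equations was pointed out in Ref.~12. It is known there that so-called
additive selection makes the mean-field equation linear up to normalization (see
Ref.~13 and the works cited in it), and that the stationary solution of such an
equation can contain a $\delta$-function.$^{14}$ The long-time estimates of
Ref.~13 require a spectral gap, which is missing in the condensed phase, and a
$\delta$-function does not yet imply the occupation of a single state. These two
difficulties are overcome in the Appendix and in Sec.~4, respectively.

\medskip
3. Consider a cubic crystal of $V=L^3$ cells with periodic boundary conditions.
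The QP energy is $\varepsilon_0+e_k$, where $\varepsilon_0>0$, and $e_k$ is
continuous on the Brillouin zone and lies between two positive multiples of
$k^2$. Integrals over wave vectors extend over the zone and are normalized by
$\int dk=1$. With $\beta=1/k_BT$, the thermal and the saturated occupation
numbers and their densities are
\[
n^{th}_k=\frac1{e^{\beta(\varepsilon_0+e_k)}-1},\qquad
n^c_k=\frac1{e^{\beta e_k}-1},\qquad
\rho_{th}=\int n^{th},\qquad \rho_c=\int n^c .
\]
The probabilities of the configurations $\{n_k\}$, i.e., the diagonal elements of
the density matrix, obey a closed master equation$^{9,10}$ with the rates
\begin{equation}\label{rates}
\begin{array}{ll}
\mbox{creation in the state }k: & a_k(n_k+1),\\[2pt]
\mbox{annihilation in the state }k: & (a_k+\gamma_k)n_k,\\[2pt]
\mbox{scattering }q\to k: & V^{-1}W_{kq}\,n_q(n_k+1).
\end{array}
\end{equation}
Here $a_k=\gamma_kn_k^{th}+Ip_k$, where $I$ is the number of QP pumped per cell
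and per unit time.$^{1)}$ The pump profile $p_k\ge0$ is continuous, with
$\int p=1$. The decay rate $\gamma_k=\gamma(e_k)$ and the scattering rate
$W_{kq}=W(e_k,e_q)$ are strictly positive, twice continuously differentiable
functions of the energies. The scattering is due to a bath at the temperature
$T$, so that
\begin{equation}\label{db}
W_{kq}e^{-\beta e_q}=W_{qk}e^{-\beta e_k}.
\end{equation}
Nothing is assumed about the ratio $W/\gamma$. The lowest state, $k=0$, may have
the shortest lifetime and need not be pumped.

For a function $F$ of the configuration, let $\LL F$ be the sum over all
transitions of the rate times the change of $F$. In the stationary state
\begin{equation}\label{stat}
\av{\LL F}=0 ,
\end{equation}
and everything below follows from suitable choices of $F$. In particular,
$\LL n_k=G_k-\Gamma_kn_k$, where
\begin{equation}\label{GG}
G_k=a_k+\frac1V\sum_qW_{kq}n_q,\qquad
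\Gamma_k=\gamma_k+\frac1V\sum_q\left[W_{qk}+(W_{qk}-W_{kq})n_q\right].
\end{equation}
The number $n_k$ increases at the rate $G_k(n_k+1)$ and decreases at the rate
$D_kn_k$, where $D_k=G_k+\Gamma_k>0$. Both rates include a term $q=k$, which
changes nothing.

Let $N=\sum n_k$ and $\nu=N/V$. It is shown in the Appendix that the stationary
distribution is unique and that, for any $\delta>0$, the configurations violating
\begin{equation}\label{window}
\gamma_{\max}^{-1}\int a-\delta\le\nu\le\gamma_{\min}^{-1}\int a+\delta
\end{equation}
make a contribution exponentially small in $V$ to the average of any quantity
bounded by a polynomial in $N$ and $V$. All estimates will therefore be written
for configurations obeying (\ref{window}), with the lower bound positive. The
symbol $o(1)$ denotes a quantity which vanishes uniformly in these configurations
as $L\to\infty$ at fixed $I$. The letters $c$ and $C$ denote various positive
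constants independent of $L$.

\medskip
4. The obstacle to using Eq.~(\ref{stat}) with $F=n_k$ is that $\Gamma_k$
fluctuates, while the differences between the $\Gamma_k$ of the lowest states are
only of order $L^{-2}$. The fluctuating part is, however, nearly the same for all
these states, and it cancels in a ratio of populations. We cannot divide by
$n_0$, which is sometimes small, but a fixed number of lowest states will do.

Put $\varkappa=\max W/\min W$ and choose $R$ so that at least $2(\varkappa+1)$
states have $e_k\le R/L^2$ for all large $L$. The number of states below
$2R/L^2$ is bounded. Hence there is an energy $e_*\in[R/L^2,2R/L^2]$ followed by
an interval of length $c/L^2$ free of levels. Let $K$ be the set of states with
$e_k\le e_*$, and let $M$ be their (bounded) number. Then
\begin{equation}\label{gap}
e_k-e_*\ge ce_k\qquad(k\notin K).
\end{equation}
We introduce $b=\sum_{k\in K}(n_k+1)$ and $\Gamma_+=\max_K\Gamma_k$, and note that
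\begin{equation}\label{Lb}
\LL b=\sum_{k\in K}\left[D_k-\Gamma_k(n_k+1)\right].
\end{equation}
The number $b$ changes by $\pm1$ at rates $r_+\le b\max_KG_k$ and
$r_-\le(b-1)\max_KD_k$, with $r_+-r_-=\LL b$. Therefore
\[
\LL\frac1b=-\frac{\LL b}{b^2}+\frac1{b^2}\left(\frac{r_+}{b+1}+\frac{r_-}{b-1}\right)
\le\frac{\Gamma_+}b+\frac{\max_KG_k+\max_KD_k-\sum_KD_k}{b^2}.
\]
We have $G_k\le\varkappa D_k$ and, by continuity, $\max_KD_k\le2\min_KD_k$ for
large $L$. By the choice of $M$ the last numerator is not positive, so that
$\LL(1/b)\le\Gamma_+/b$.

Now let $Z=\sum_{k\notin K}u_kn_k$, with weights $0\le u_k\le C/e_k$. The
quantities $Z$ and $b$ change together only in scattering between $K$ and a state
$k\notin K$. Scattering from $k$ into $K$ has a rate at most $Cn_kb/V$, and the
product of the changes of $Z$ and $1/b$ is $u_k/[b(b+1)]$. For the reverse
process these values are $C(n_k+1)(b-1)/V$ and $u_k/[b(b-1)]$. Since
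$u_k\le CL^2$, the cross term in $\LL(Z/b)$ is at most $CL^2(1+\nu)/b$, which is
$o(1)V/b$. Thus
\begin{equation}\label{ratio}
\LL\frac Zb\le\frac{\LL Z+\Gamma_+Z}b+o(1)\frac Vb ,
\end{equation}
and averaging gives our first inequality,
\begin{equation}\label{I}
\av{\frac1b\sum_{k\notin K}u_k\left[(\Gamma_k-\Gamma_+)n_k-G_k\right]}
\le o(1)\av{\frac Vb}.
\end{equation}
The weights used below converge uniformly away from $k=0$. Sums containing them
tend to the corresponding integrals, because
$V^{-1}\sum_{0<|k|<\delta}k^{-2}\le C\delta$. This is where three dimensions are
needed.

The second inequality compares the states within $K$. Take
$F=\sum_{j=1}^{n_0}1/j$. The changes of $F$ cancel the Bose factors in the rates,
so that $\LL F\ge G_0-D_0=-\Gamma_0$, whence $\av{\Gamma_0}\ge0$. On the other
hand, $\LL\ln b\le\LL b/b$ by concavity, and Eq.~(\ref{Lb}) gives
\begin{equation}\label{II}
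\av{\frac1b\sum_{k\in K}(\Gamma_k-\Gamma_0)(n_k+1)}\le
\av{\frac1b\sum_{k\in K}\Gamma_k(n_k+1)}\le\av{\frac1b\sum_{k\in K}D_k}.
\end{equation}
At fixed $I$ the right-hand side is at most a constant times $L^{-3}\av{V/b}$.
If $\av{V/b}$ is bounded, this is much less than the level spacing $L^{-2}$.

\medskip
5. We first consider general rates, beginning with weak pumping. Let
\[
I<I_-\equiv\inf_k\ \gamma_k(n_k^c-n_k^{th})/p_k ;
\]
clearly $I_->0$. By compactness there is a $z>0$ such that
$a_k\le\gamma_kn_k^z$ for all $k$, where $n^z_k=1/(e^{\beta(e_k+z)}-1)$. Divide
the zone into cubes of side $d$. Let $v_iV$ and $\nu_iV$ be the numbers of states
and of QP in the $i$th cube. Evaluate all coefficients at the centers of the
cubes, and put $\sigma_i=\nu_i-v_in^z_i$. Then
\[
\LL\sigma_i\le-\gamma_i\sigma_i+\sum_j\Phi_{ij}+r_i,\qquad
\Phi_{ij}=W_{ij}\nu_j(v_i+\nu_i)-W_{ji}\nu_i(v_j+\nu_j),
\]
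where $\sum|r_i|\le\omega(d)$ and $\omega(d)\to0$ as $d\to0$. By Eq.~(\ref{db}),
$\Phi_{ij}\le0$ when $\sigma_i\ge0\ge\sigma_j$. Consequently
$\Phi_{ij}\le C\xi$ when $\sigma_i\ge0$ and $\sigma_j\le\xi$, for any $\xi>0$.

Choose a smooth convex function $\varphi$ with $\varphi'=0$ for $\sigma\le0$ and
$\varphi'=1$ for $\sigma\ge\xi$, and take $F=\sum\varphi(\sigma_i)$. The jumps of
$\sigma_i$ are of order $1/V$ and their total rate is of order $V$, so that
$\LL F=\sum\varphi'(\sigma_i)\LL\sigma_i+o(1)$. As $\Phi_{ij}$ is antisymmetric,
it enters only through the products
$[\varphi'(\sigma_i)-\varphi'(\sigma_j)]\Phi_{ij}$ with a positive first factor.
For these, $\sigma_i>0$ and $\sigma_j<\xi$. Hence
\[
\gamma_{\min}\sum_i\av{\sigma_i\varphi'(\sigma_i)}\le\omega(d)+Cd^{-6}\xi+o(1).
\]
Every term on the left is nonnegative and at least $\av{\sigma_i}-\xi$. In the
cube containing $k=0$ we have $n_0/V\le\sigma_i+Cv_i$. Letting successively
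$L\to\infty$, $\xi\to0$, and $d\to0$, we find that {\it for any scattering rates
there is no condensate at weak pumping}:
\begin{equation}\label{weak}
\lim_{L\to\infty}\av{n_0}/V=0\qquad(I<I_-).
\end{equation}

We turn to strong pumping. In the rest of this section $I\ge1$, the constants do
not depend on $I$, and $cI\le\nu\le CI$. The net rate of scattering into the
lowest state is $\alpha_k=W_{0k}-W_{k0}$. By Eq.~(\ref{db}),
\[
W_{k0}=\alpha_kn_k^c,\qquad W_{0k}=\alpha_k(1+n_k^c).
\]
The function $\alpha(e)$ is positive for $e>0$ and has a positive slope at $e=0$.
Let $E=V^{-1}\sum e_kn_k$ be the kinetic energy per cell. Taylor's formula
applied to Eq.~(\ref{GG}) gives
\begin{equation}\label{taylor}
\begin{gathered}
G_k=a_k+\nu W_{k0}+O(E),\qquad \Gamma_0\le C-cE,\\
\Gamma_k-\Gamma_0=\nu\alpha_k+O[e_k(1+E)].
\end{gathered}
\end{equation}
Put $N'=\sum_{k\notin K}n_k$, $y=N'/b$, and
$X=V^{-1}\sum_{k\notin K}\gamma_kn_k$. Since $1+y=(N+M)/b$,
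\begin{equation}\label{elem}
\frac{\nu V}b=(1+y)(1+o(1)),\qquad cIy\le X(1+y)\le CIy,\qquad E\le CX+o(1).
\end{equation}

We use (\ref{I}) with $u_k=\gamma_k/[\alpha_k-\alpha(e_*)]$, which is admissible
by (\ref{gap}). According to (\ref{taylor}),
\[
u_k(\Gamma_k-\Gamma_+)\ge\nu\gamma_k-C(1+E),\qquad
\frac1V\sum_{k\notin K}u_kG_k\le\nu Q+IJ+C(1+E)+o(1),
\]
where $Q=\int\gamma n^c$ and $J=\int\gamma p/\alpha$. With (\ref{elem}) we obtain
\begin{equation}\label{up}
\av{X(1+y)}\le Q+J\av{I/\nu}+C/I+C\av{(1+E)y}+o(1)\av{1+y}.
\end{equation}
To control $\av{Ey}$, we apply (\ref{ratio}) with $u_k=1$. In this case
$\LL Z=\LL N-\LL b\le\LL N+\Gamma_+b$. Since $\Gamma_k=\Gamma_0+o(1)$ on $K$,
\[
0\le\av{(1+y)(\Gamma_0+\Lambda)}+o(1)\av{1+y},\qquad
\Lambda=\frac{\LL N}{N+M}.
\]
Here $|\Lambda|\le C$. Equation (\ref{stat}) with $F=\ln(N+M)$ gives
$\av\Lambda=o(1)$, and (\ref{II}) gives $\av{\Gamma_0}\le o(1)\av{1+y}$. Thus
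$\av{y(\Gamma_0+\Lambda)}\ge-o(1)\av{1+y}$, and the bound on $\Gamma_0$ in
(\ref{taylor}) yields
\[
\av{Ey}\le C\av y+o(1)\av{1+y}.
\]
We insert this into (\ref{up}), whose left-hand side is at least $cI\av y$. It
follows that there is an $I_1$ such that, for $I\ge I_1$ and large $L$,
\begin{equation}\label{mom}
\av{(1+E)y}\le C/I,\qquad\av{E^2}\le C,\qquad\av{I/\nu}=\gamma_0+O(1/I).
\end{equation}
The second estimate follows from the first and (\ref{elem}). The third follows
from $\av\Lambda=o(1)$, because $\Lambda=I/\nu-\gamma_0+O(y+1/I)+o(1)$. Now
(\ref{up}) reads $\av X\le Q+\gamma_0J+C/I$.

For the opposite bound we take $F=Z/(N+1)$ with
$u_k=\gamma_k/(\alpha_k+\theta)$ and a fixed $\theta\in(0,1]$. Then
$\LL F=(\LL Z-Z\Lambda)/N+o(1)$, and $Z/N\le Cy/\theta$. Using
$\Gamma_k\le\nu\alpha_k+C(1+E)$ and (\ref{taylor})--(\ref{mom}), we obtain
\[
\av X+\frac C{\theta I}\ge\av{\frac1N\sum_{k\notin K}u_kG_k}-o(1)
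\ge\int\gamma_k\frac{W_{k0}+\gamma_0p_k}{\alpha_k+\theta}\,dk-\frac CI .
\]
The integral is at least $Q+\gamma_0J-C\sqrt\theta$. The choice
$\theta=I^{-2/3}$ gives $\av X\ge Q+\gamma_0J-CI^{-1/3}$.

It remains to consider the excited states inside $K$. For these, $L^2e_k$ lies
between two positive constants. By (\ref{taylor}), and after increasing $I_1$ if
necessary, $L^2(\Gamma_k-\Gamma_0)\ge cI-CE^2/I$. We multiply (\ref{II}) by $L^2$
and use (\ref{mom}). This gives $\av{(b-n_0)/b}\le C/I^2$, and hence
$\av{b-n_0}/V\le C/I$. Finally, the balance $\av{\LL N}=0$ states that
$V^{-1}\sum\gamma_k\av{n_k}=I+\int\gamma n^{th}+o(1)$.

Collecting these estimates, we conclude that {\it at any temperature, for any
scattering rates, lifetimes, and pump profile of Sec.~3, a sufficiently strong
pump produces a condensate in the single lowest state. For $I\ge I_1$ and all
sufficiently large $L$,}
\begin{equation}\label{strong}
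\gamma_0\frac{\av{n_0}}V=I-I_{eq}-\gamma_0\int\frac{\gamma_kp_k}{W_{0k}-W_{k0}}\,dk+r,
\qquad-\frac CI\le r\le\frac C{I^{1/3}}.
\end{equation}
Here $I_{eq}=\int\gamma(n^c-n^{th})$ is the threshold which a Bose distribution
would give. The integral is the further loss caused by the finite time that a
pumped QP needs to reach the condensate.

\medskip
6. The whole dependence on $I$ can be found when the QP have a common lifetime,
$\gamma_k=1/\tau$, as in Ref.~4, and the scattering rates satisfy
\begin{equation}\label{class}
W_{kq}-W_{qk}=\alpha_q-\alpha_k,\qquad
\frac{\partial W_{kq}}{\partial e_q}\ge0,\qquad
W_{kq}W_{00}\ge W_{k0}W_{0q}.
\end{equation}
These conditions hold$^{2)}$ for an Ohmic bath and for Fr\"ohlich's rates,
respectively
\[
W_{kq}=\frac{\eta\,(e_q-e_k)}{1-e^{-\beta(e_q-e_k)}}\quad(\alpha_k=\eta e_k),
\qquad\qquad W_{kq}=\chi e^{\beta e_q},
\]
with arbitrary positive $\eta$ and $\chi$.

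The constants may again depend on $I$. Letting $\delta$ in (\ref{window}) tend to
zero slowly enough as $L\to\infty$, we have $\nu=\rho+o(1)$, where
$\rho=\rho_{th}+I\tau$. The first condition (\ref{class}) then removes the
configuration from the differences of the $\Gamma_k$:
\begin{equation}\label{Delta}
\Gamma_k-\Gamma_q=(\Delta_k-\Delta_q)(1+o(1)),\qquad
\Delta_k=\rho\alpha_k+\int(W_{lk}-W_{l0})\,dl .
\end{equation}
Here we have used that $\Delta(e)$ has a strictly positive derivative, which
follows from $\alpha'(e)=\beta W(e,e)$ and the second condition (\ref{class}).
The remaining fluctuations are contained in the single quantity
\begin{equation}\label{G0}
\Gamma_0=\frac1\tau+\frac1V\sum_q(W_{q0}-\alpha_qn_q).
\end{equation}
It is proved in the Appendix that this quantity is self-averaging: there is a
bounded sequence of numbers $\lambda_L$ such that
\begin{equation}\label{self}
\av{(\Gamma_0-\lambda_L)^2}\to0 .
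\end{equation}

Consider any subsequence along which $\lambda_L\to\lambda$ and the distribution
$V^{-1}\sum\av{n_k}\delta_k$ converges weakly to a measure $m$. Equations
(\ref{stat}), (\ref{Delta}), and (\ref{self}) give
$(\lambda+\Delta_k)m(dk)=[a_k+\int W_{kq}m(dq)]\,dk$. The bracket is strictly
positive, so that $\lambda\ge0$. The measure $m$ consists of a density $f_k$ and
possibly a mass $\rho_0$ at $k=0$, with
\begin{equation}\label{lim}
(\lambda+\Delta_k)f_k=a_k+\int W_{kq}f_q\,dq+\rho_0W_{k0},\qquad
\int f+\rho_0=\rho,\qquad\lambda\rho_0=0 .
\end{equation}

To solve these equations, put $x=\rho-\rho_c$. By (\ref{class}),
\[
\int\left[W_{qk}(1+n_q^c)-W_{kq}n^c_q\right]dq=\Delta_k-x\alpha_k .
\]
We multiply this by $1+n_k^c$ or by $n^c_k$, and use the consequence
$W_{qk}n_k^c(1+n^c_q)=W_{kq}n^c_q(1+n^c_k)$ of Eq.~(\ref{db}). This gives
\begin{align}
\Delta_k(1+n^c_k)-\int W_{qk}(1+n_q^c)\,dq&=xW_{0k},\label{id1}\\
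\Delta_kn^c_k-\int W_{kq}n_q^c\,dq&=xW_{k0}.\label{id2}
\end{align}
Integrating the first equation (\ref{lim}) with the weight $1+n^c_k$, we see
from (\ref{id1}) that $\lambda\int(1+n^c)f+x\int W_{0k}f_k\,dk>0$. For $x\le0$,
therefore, $\lambda>0$ and $\rho_0=0$.

For $x>0$ we define the times $t_k$ by the linear equation
\begin{equation}\label{t}
xW_{0k}t_k+\int W_{qk}(1+n_q^c)(t_k-t_q)\,dq=x .
\end{equation}
Solved for $t_k$, it is a contraction in the maximum norm. It thus has a unique
continuous solution, which depends continuously on $x$ and satisfies
\begin{equation}\label{tb}
1/\max_qW_{0q}\le t_k\le1/W_{00}.
\end{equation}
By (\ref{id1}), the function $g_k=(1+n_k^c)t_k/x$ obeys
\begin{equation}\label{g}
\Delta_kg_k=1+S_k,\qquad S_k\equiv\int W_{qk}g_q\,dq,\qquad S_0=\rho_c/x .
\end{equation}
The last equality follows by integrating the first with the weight $n^c_k$ and
using (\ref{id2}). Integration of (\ref{lim}) with the weight $g_k$ now gives
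\begin{equation}\label{Theta}
\rho_0=x-\Theta+\frac{\lambda x}\rho\int gf,\qquad
\Theta\equiv\frac1\rho\int a_k(1+n_k^c)\,t_k\,dk .
\end{equation}
Since $\lambda\rho_0=0$, there are two cases. If $x<\Theta$, then $\lambda>0$ and
$\rho_0=0$. If $x\ge\Theta$, then $\lambda=0$ and $\rho_0=x-\Theta$. The value of
$\rho_0$ does not depend on the subsequence, and consequently
$\limsup\av b/V\le\rho_0$.

We next show that for $x>\Theta$ this mass belongs to one state. In (\ref{I}) we
take $u_k=(1+S_k)/[\Delta_k-\Delta(e_*)]$. By (\ref{Delta}) and (\ref{g}),
\begin{align*}
\sum_{k\notin K}u_k(\Gamma_k-\Gamma_+)n_k&\ge\sum_{k\notin K}(1+S_k)n_k-o(1)V,\\
\sum_{k\notin K}u_kG_k&=V\int ga+\sum_{k}S_kn_k+o(1)V.
\end{align*}
In the difference, the terms $S_kn_k$ with $k\notin K$ cancel. What remains is at
least $V[\rho-\int ga-o(1)]-(1+S_0)b$. Since $\int ga=\rho\Theta/x$ and
$1+S_0=\rho/x$, inequality (\ref{I}) becomes
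\begin{equation}\label{inv}
\av{V/b}\le1/\rho_0+o(1).
\end{equation}
Together with the upper bound on $\av b$, this gives
$\av{(b/V-\rho_0)^2V/b}\to0$. Finally, $\Gamma_k-\Gamma_0\ge c/L^2$ for $k\ne0$.
Hence (\ref{II}) and (\ref{inv}) give $\av{(b-n_0)/b}\le C/L$, and
$n_0/V\to\rho_0$ in mean square.

It remains to see that the equation $x=\Theta$ has only one root as $I$ varies.
By (\ref{class}), the kernel $\widetilde W_{qk}=W_{qk}-W_{q0}W_{0k}/W_{00}$ is
nonnegative. Using $xS_0=\rho_c$, we rewrite (\ref{t}) as
\[
\left[xW_{0k}+\int W_{qk}(1+n^c_q)\,dq\right]\frac{t_k}\rho
=\frac{x+\rho_cW_{0k}/W_{00}}{x+\rho_c}
+\int\widetilde W_{qk}(1+n_q^c)\frac{t_q}\rho\,dq .
\]
The bracket increases with $x$. The first term on the right does not increase,
because $W_{0k}\ge W_{00}$. Solving by iteration from zero, we find that
$t_k/\rho$ is a nonincreasing function of $x$. Moreover,
$\tau a_k/x=p_k+[n^{th}_k+(\rho_c-\rho_{th})p_k]/x$ is strictly decreasing. Thus
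$\Theta/x$ is strictly decreasing, and by (\ref{tb}) it runs from $\infty$ to $0$.
There is exactly one root $x_c>0$.

We have arrived at the following result. {\it For a common lifetime and rates
obeying (\ref{class}), at any temperature and any scattering strength, there is
exactly one threshold, $I_c=I_{eq}+x_c/\tau>I_{eq}$. As $L\to\infty$, the ratio
$n_0/V$ tends in mean square to zero for $I\le I_c$, and for $I>I_c$ to the
strictly increasing function}
\begin{equation}\label{exact}
\rho_0=I\tau-(\rho_c-\rho_{th})
-\frac1{\rho_{th}+I\tau}\int\left(\frac{n_k^{th}}\tau+Ip_k\right)(1+n_k^c)\,t_k\,dk ,
\end{equation}
{\it where $t_k$ is the solution of Eq.~(\ref{t}).}

By (\ref{tb}), the last term is of the order of the ratio of the scattering time
to the lifetime. It vanishes for infinitely fast thermalization, and the
quasi-equilibrium law is recovered. For Fr\"ohlich's rates, substitution shows
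that $(1+n^c_k)t_k=(\rho n^c_k+\rho_c)/[\chi(1+\rho)]$. For an Ohmic bath,
(\ref{tb}) fixes $t_k$ at high temperatures. In these two cases, respectively,
\[
\Theta=\frac{\rho_c/\tau+\int an^c}{\chi(1+\rho)},\qquad\qquad
\Theta=\frac{1+O(\beta e_{\max})}{\eta\rho}\int\frac{a_k}{e_k}\,dk ,
\]
so that $I_c$ follows from a quadratic equation (in the second case to leading
order in $\beta e_{\max}$).

Below the threshold, (\ref{lim}) is an eigenvalue problem with the positive
kernel $W_{kq}+a_k/\rho$. Comparison of two positive solutions at the extrema of
their ratio shows that $\lambda$ and $f$ are unique. If the chemical potential is
defined, as in Ref.~4, by the occupation at the bottom of the band,
$f_0=1/(e^{\beta(\varepsilon_0-\mu)}-1)$, then
\[
\varepsilon_0-\mu=k_BT\ln\left(1+\frac\lambda{a_0+\int W_{0q}f_q\,dq}\right)>0 .
\]
For $I\ge I_c$ we have $\lambda=0$ and $\mu=\varepsilon_0$. For an Ohmic bath,
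Eq.~(\ref{G0}) then gives
\begin{equation}\label{clamp}
\lim_{L\to\infty}\av E=\int e_kn_k^c\,dk+\frac1{\eta\tau}\qquad(I\ge I_c).
\end{equation}
Above the threshold, the kinetic energy of the gas depends neither on the
intensity nor on the profile of the pump.

\medskip
7. These results confirm two conclusions of Ref.~4 without the assumption of
quasi-equilibrium. Pumped QP can condense at any temperature, and at strong
pumping the condensate follows a straight line displaced from the origin.
Equation (\ref{strong}) gives the displacement for arbitrary rates. The conclusion
that a high temperature removes the threshold does not survive the thermodynamic
limit. At high temperatures
$n^c_k-n^{th}_k\simeq k_BT\varepsilon_0/[e_k(\varepsilon_0+e_k)]$. For fixed
lifetimes, the interval $I<I_-$ in which no scattering mechanism of the form
(\ref{rates}) can produce a condensate therefore widens in proportion to $T$.

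For the rates (\ref{class}), the correlations between the occupation numbers
neither destroy the condensate nor shift its threshold from the value given by
the decoupled equation, which is Eq.~(\ref{lim}). The finite thermalization rate
does shift it, always upward. The constancy of the energy (\ref{clamp}) is an
analog of gain clamping in a laser. Its excess over the equilibrium value
measures $\eta\tau$ and could be obtained from the measured QP spectrum.

For general rates we have established the two phases but not the uniqueness of
the transition between them. Thin films, parametric pumping, and the interaction
of the QP require a separate analysis.

\begin{center}
\textbf{APPENDIX}
\end{center}

We first justify (\ref{window}). Scattering conserves $N$, so that for small $|s|$
\[
\LL e^{sN}=Ve^{sN}\left[\frac sV\sum_k(a_k-\gamma_kn_k)+O(s^2)(1+\nu)\right].
\]
Let $\nu_+$ and $\nu_-$ be the upper and lower limits in (\ref{window}), with
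$\delta$ replaced by $\delta/2$. For a small fixed $s>0$ and large $L$, the
bracket is below $-c$ when $\nu>\nu_+$. Therefore
$\LL e^{sN}\le-cVe^{sN}+CVe^{sV\nu_+}$ in all configurations.

We use the Foster-Lyapunov criterion.$^{15}$ Suppose that an irreducible jump
process on a countable set has a function $F\ge1$ with finite sublevel sets and
$\LL F\le-A_1F+A_2$, where $A_1>0$. Then the process does not explode, it has a
unique stationary distribution, and $\av F\le A_2/A_1$. Our process is
irreducible because $a_k>0$. Thus $\av{e^{sN}}\le Ce^{sV\nu_+}$. Since the rates
are polynomial, Eq.~(\ref{stat}) holds for all $F$ of polynomial growth. Applied
to $e^{-sN}$, it gives in the same way $\av{e^{-sN}}\le Ce^{-sV\nu_-}$. The
assertion follows from Chebyshev's inequality.

We now prove (\ref{self}). Introduce the matrix
\[
A_{kq}=V^{-1}(W_{kq}+a_k/\rho)-\Delta_k\delta_{kq}.
\]
Its off-diagonal elements are positive. Let $\lambda_L$ be its Perron eigenvalue,
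which is bounded because the column sums are bounded. By (\ref{Delta}) and
$\nu=\rho+o(1)$,
\begin{equation}
\LL n_k=(An)_k-\Gamma_0n_k+r_k,\qquad\sum_k|r_k|=o(1)V.\tag{A1}
\end{equation}
For $s\ge0$ and a nonempty configuration, define
\[
h_q(s)=\sum_k(e^{sA})_{kq},\qquad H(s)=\sum_qh_q(s)n_q,\qquad
\ell(s)=H'(s)/H(s).
\]
Summing (A1) over $k$ and using $\LL N=o(1)V$, we find $\ell(0)=\Gamma_0+o(1)$.

The first step is to show that $\ell(s)$ forgets the configuration, although no
spectral gap is available. Let $\bar h=V^{-1}\sum h_q$. The quantity
$h_q'+\Delta_qh_q$ lies between $c\bar h$ and $C\bar h$. Consequently
\[
e^{-\Delta_qs}+c\int_0^se^{-\Delta_q(s-s')}\bar h(s')\,ds'\le h_q(s)
\le1+C\int_0^s\bar h(s')\,ds'.
\]
We average the lower bound over $q$ and use
$V^{-1}\sum e^{-\Delta_qs}\ge c(1+s)^{-3/2}$. Comparison with the upper bound
gives $\max h_q\le C(1+s)^{3/2}\bar h$. Since $|\bar h'|\le C\bar h$, the last
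unit of time in the lower bound gives $\min h_q\ge c\bar h$ (for $s\le1$ this is
evident). The average of $h_q(s)$ over the positive Perron eigenvector equals
$e^{\lambda_Ls}$. Hence, uniformly in $L$ and in the configuration,
\begin{equation}
\left|\ln[H(s)/N]-\lambda_Ls\right|\le C\ln(2+s).\tag{A2}
\end{equation}

This estimate can be differentiated by a convexity argument, in the spirit of the
ratio limit theorems for Markov chains.$^{16}$ The matrix $A+\Delta_{\max}$ has
nonnegative elements. Therefore $e^{s\Delta_{\max}}H(s)$ is a power series in $s$
with nonnegative coefficients, and its logarithm is a convex function of $\ln s$.
The derivative of this function is $s[\Delta_{\max}+\ell(s)]$. It lies between
the difference quotients with steps $\mp\vartheta$ in $\ln s$. For $s\ge1$ and
$0<\vartheta\le1$, Eq.~(A2) then gives
$|\ell(s)-\lambda_L|\le C\vartheta+C\ln(2+s)/(s\vartheta)$. With
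$\vartheta=s^{-1/2}$,
\begin{equation}
|\ell(s)-\lambda_L|\le Cs^{-1/2}\ln(2+s).\tag{A3}
\end{equation}

The second step is to carry (A3) back to $s=0$. Take
$F=[\ell(s)-\lambda_L]^2$, with $F=0$ for the empty configuration. On a bounded
interval of $s$, the function $\ell(s)$ is a ratio of linear forms in the $n_k$
with bounded coefficients, and its denominator is at least $cN$. The first and
second derivatives of $F$ with respect to the $n_k$ are thus of order $V^{-1}$
and $V^{-2}$. The total jump rate is of order $V$, so that
$\LL F=\sum(\partial F/\partial n_k)\LL n_k+o(1)$.

We substitute (A1). The term $-\Gamma_0n_k$ drops out, because $F$ is homogeneous
of degree zero. The term $(An)_k$ generates a shift of $s$. Hence
$\LL F=\partial F/\partial s+o(1)$, uniformly on the interval. Averaging and
integrating over $s$, we obtain
\[
\av{(\Gamma_0-\lambda_L)^2}=\av{[\ell(s)-\lambda_L]^2}+o(1)
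\le Cs^{-1}\ln^2(2+s)+o(1).
\]
Letting first $L\to\infty$ and then $s\to\infty$ proves (\ref{self}).

\bigskip
$^{1)}$The pump adds $Ip_k(n_k+1)$ to the creation rate and $Ip_kn_k$ to the
annihilation rate, leaving the constant net source $Ip_k$. This is the incoherent
pump of Refs.~9 and 10. At $I=0$ the stationary state is the Gibbs state with
$\mu=0$.

$^{2)}$For Fr\"ohlich's rates this is immediate. For the Ohmic bath, the function
$B(\omega)=\omega/(1-e^{-\beta\omega})$ is increasing, and
$(\ln B)''=\beta^2/[4\sinh^2(\beta\omega/2)]-1/\omega^2\le0$. This concavity
gives $B(e_q-e_k)B(0)\ge B(-e_k)B(e_q)$.

\bigskip
{\bf REFERENCES}

$^{1}$J. Kasprzak {\it et al.}, Nature (London) \textbf{443}, 409 (2006).

$^{2}$J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature (London)
\textbf{468}, 545 (2010).

$^{3}$S. O. Demokritov {\it et al.}, Nature (London) \textbf{443}, 430 (2006).

$^{4}$A. I. Bugrij and V. M. Loktev, arXiv:0901.2553 (2009).

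$^{5}$Yu. M. Bunkov and V. L. Safonov, arXiv:1702.00846 (2017).

$^{6}$H. Fr\"ohlich, Int. J. Quantum Chem. \textbf{2}, 641 (1968).

$^{7}$N. G. Duffield, J. Phys. A \textbf{21}, 625 (1988).

$^{8}$D. Vorberg, R. Ketzmerick, and A. Eckardt, Phys. Rev. A \textbf{97},
063621 (2018).

$^{9}$T. N. Ikeda and M. Ueda, arXiv:2611.26123 (2026).

$^{10}$V. Yu. Shishkov, E. S. Andrianov, A. V. Zasedatelev, P. G. Lagoudakis, and
Yu. E. Lozovik, Phys. Rev. Lett. \textbf{128}, 065301 (2022); V. Yu. Shishkov,
E. S. Andrianov, and Yu. E. Lozovik, Quantum \textbf{6}, 719 (2022).

$^{11}$W. Xu, A. A. Bagrov, F. T. Chowdhury, L. D. Smith, D. R. Kattnig,
H. J. Kappen, and M. I. Katsnelson, arXiv:2411.00058 (2024).

$^{12}$J. Knebel, M. F. Weber, T. Kr\"uger, and E. Frey, Nat. Commun.
\textbf{6}, 6977 (2015).

$^{13}$B. Cloez and J. Corujo, arXiv:2107.10794 (2021).

$^{14}$J. F. C. Kingman, J. Appl. Probab. \textbf{15}, 1 (1978); R. B\"urger and
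I. M. Bomze, Adv. Appl. Probab. \textbf{28}, 227 (1996).

$^{15}$S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. \textbf{25}, 518 (1993).

$^{16}$J. F. C. Kingman and S. Orey, Proc. Am. Math. Soc. \textbf{15}, 907 (1964).

\end{document}
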